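\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\WW{\mathbb W}
\def\sP{\mathscr P}\def\sG{\mathscr G}\def\sE{\mathscr E}
\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cT{\mathcal T}
\def\d{\mathrm d}\def\nn{\nabla}\def\pp{\partial}\def\<{\langle}\def\>{\rangle}
\def\mi{\mu_\infty}\def\ep{\varepsilon}\def\tr{\mathsf t}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Ent}{Ent}

\title{\bf Free Energy and Gibbs Structure for Non-Gradient Distribution-Dependent SDEs}
\author{Claude}
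\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the drift of a distribution dependent SDE is not a gradient, there is no formula for a free energy or for the invariant measure of the particle system. We construct the first and expand the second, for smooth coefficients on a closed manifold and with no smallness assumption. A stationary distribution is linearly stable if and only if it is a nondegenerate local minimum of a free energy, equal to the entropy plus a smooth functional, which obeys the usual dissipation identity. Near every such distribution, the invariant density of the non-reversible $N$-particle system is a mean-field Gibbs density, pointwise and to all orders in $1/N$. This holds however many other attractors there are. If the stationary distribution also attracts all solutions, the free energy extends to a strict Lyapunov functional on the whole space of probability measures, and the expansion to any given order holds on an open dense set.
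\end{abstract}

\noindent AMS Subject Classification (2020): primary 60H10; secondary 60K35, 82C31, 35B35

\noindent Keywords: distribution dependent SDEs; non-equilibrium steady state; free energy; quasi-potential; Hamilton--Jacobi equation; stability

\section{Introduction}

Distribution dependent SDEs (DDSDEs), or McKean--Vlasov SDEs, can have several stationary distributions \cite{Daw,CGPS}. Two methods describe the solutions near one of them. The free energy method \cite{Tam,MR} gives a Lyapunov functional and functional inequalities, and comes with an explicit invariant measure for the particle system. It requires a gradient drift. The linearization method of Cormier \cite{Co} and Zhang \cite{Z}, see also \cite{Neg}, applies to general drifts and gives local exponential convergence. It also shows that the particle system stays near a linearly stable distribution for an exponentially long time \cite{CC}. It has not provided a free energy, or the form of the invariant measure. In this paper we show that linear stability alone yields both.

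Let $M$ be a closed connected Riemannian manifold of dimension $d$, for instance a torus, and let $W_t$ be its Brownian motion. Consider
\begin{equation}\label{mv}
\d X_t=b(X_t,\mu_t)\,\d t+\sqrt2\,\d W_t,\quad \mu_t=\mathscr L_{X_t},\qquad\text{so that}\quad \pp_t\mu_t=\Delta\mu_t-\dv(\mu_t\,b(\mu_t)).
\end{equation}
Smooth nondegenerate multiplicative noise is included through the choice of the metric. The $N$-particle system is the diffusion on $M^N$ with generator
\[
L_N=\Delta+B\cdot\nn,\qquad B_i(x)=b(x_i,\mu_x),\qquad \mu_x=\frac1N\sum_{i=1}^N\delta_{x_i}.
\]
It has a unique invariant probability measure $\pi_N=p_N\,\d x$. In the gradient case $b=-\nn\delta\Phi$, where $\delta\Phi$ is the linear functional derivative of a functional $\Phi$, we have
\begin{equation}\label{gibbs}
p_N(x)\propto e^{-N\Phi(\mu_x)},
\end{equation}
and the free energy is $F=\Ent+\Phi$. For general $b$ the system is not reversible, and $\pi_N$ is a non-equilibrium steady state.

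We explain the idea. Insert \eqref{gibbs}, with an unknown $\Phi$, into the stationary Fokker--Planck equation. The terms of order $N$ cancel if
\begin{equation}\label{HJ}
\cH(\mu,\delta\Phi(\mu))=0,\qquad \cH(\mu,u):=\big\<\mu,\,-\Delta u+|\nn u|^2+b(\mu)\cdot\nn u-\dv b(\mu)\big\>.
\end{equation}
This Hamilton--Jacobi equation makes sense at empirical measures, where the entropy is infinite. Its characteristics form a forward--backward parabolic system. A linearly stable distribution gives a hyperbolic equilibrium of that system, and the stable manifold is the graph of $\delta\Phi$. Lower order terms are removed by solving transport equations. The main work is to prove that the resulting approximate solution is close to $p_N$ in ratio. The dimension grows with $N$, the configurations considered may be exponentially unlikely, and other phases may carry exponentially more mass than the one under study.

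The existence of a smooth non-equilibrium free energy, and of a macroscopic equation for the time-reversed system, are basic postulates of macroscopic fluctuation theory \cite{MFT}. For mean-field diffusions, Dawson and G\"artner \cite{DG} proved the dynamical large deviation principle which defines the quasi-potential. Bouchet, Gaw\c edzki and Nardini \cite{BGN} computed formal expansions of it in the non-gradient case. Lyapunov functions were derived from $\pi_N$ for jump processes in \cite{BDFR,Kr}. For small-noise diffusions in a fixed dimension, smoothness of the quasi-potential on an open dense set is due to Day and Darden \cite{DD}, whose invariant manifold construction we follow. The expansion of the invariant density in that setting is studied in \cite{Sh,Mi}.

The closest infinite-dimensional results concern mean field control on a finite time interval with a given smooth terminal cost. There the value function is regular on an open dense set \cite{CS}, on which the $N$-particle value converges at rate $1/N$ \cite{CJMS}. In our normalization that accuracy corresponds to knowing $p_N$ up to a bounded factor. Section \ref{s6} adapts the strategy of these two papers. The stationary problem has no terminal cost, and Sections \ref{s4} and \ref{s5} supply what replaces it. We know of no earlier proof, for general non-gradient mean-field diffusions, of the smoothness of the free energy or of sharp asymptotics for $p_N$.

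Section 2 states the results and two examples. Section 3 contains estimates that are uniform in $N$. Section \ref{s4} constructs the free energy. Sections \ref{s5} and \ref{s6} prove the local and the global expansion. Section 7 treats the examples, and the appendix contains a unique continuation lemma.

\medskip\noindent{\bf Notation.}\\
$\bullet$ The volume $\d x$ has total mass one, measures are identified with their densities, $\<\cdot,\cdot\>$ is the pairing of distributions with functions, and $\dagger$ is the transpose. $\sP$ is the compact space of probability measures on $M$, and $\WW_2$ is the quadratic Wasserstein distance. $\Ent(\mu|\nu)$ is the relative entropy and $\Ent(\mu)=\Ent(\mu|\d x)$.\\
$\bullet$ $H^l$ is the Sobolev space. $H^l_0$ and $H^l_1$ are its elements of total mass $0$ and $1$, and $\|f\|_l=\|(-\Delta)^{l/2}f\|_{L^2}$ on $H_0^l$. Functions defined up to a constant are regarded as elements of $H^l_0$. The letter $s$ denotes an integer with $s\ge d+6$. Thus $\sP\subset H_1^{3-s}$, and $\|\cdot\|_{-s}$ metrizes weak convergence on $\sP$.\\
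$\bullet$ Primes denote derivatives in $\mu$. We write $\Psi'(\mu)[\nu]=\<\nu,\delta\Psi(\mu)\>$ and $D\Psi=\nn\delta\Psi$. The flow of \eqref{mv} on $\sP$ is $\cT_t$.\\
$\bullet$ Constants $c,C>0$ may change from line to line and never depend on $N$.

\section{Main Results}

\begin{defn}
A functional $\Psi$ is \emph{smooth at} $\mu\in\sP$ if, for every $s$, it agrees near $\mu$ in $\sP$ with a $C^\infty$ function defined near $\mu$ in $H_1^{-s}$.
\end{defn}
Derivatives at points of $\sP$ do not depend on the extension, since $\sP$ is convex and $\sP-\mu$ spans a dense subspace of $H_0^{-s}$. We always assume the following.
\begin{description}
\item[(H0)] For all $s$ and $l$, $\mu\mapsto b(\mu)=b(\cdot,\mu)$ is a $C^\infty$ map from $H^{-s}$ to the $C^l$ vector fields.
\end{description}
This covers $b(x,\mu)=f(x,\int g(x,y)\mu(\d y))$ for any smooth $f$ and $g$. Let $\mi$ be a stationary distribution of \eqref{mv}. It has a smooth positive density. The linearization of \eqref{mv} at $\mi$ acts on distributions of mass zero by
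\[
\cA\nu=\Delta\nu-\dv(\nu\,b(\mi))+\cK\nu,\qquad \cK\nu=-\dv\big(\mi\,b'(\mi)[\nu]\big).
\]
\begin{description}
\item[(H1)] $\mi$ is \emph{linearly stable}: every eigenvalue of $\cA$ has negative real part.
\end{description}
The transpose $\cA^\dagger$ is the generator of the linearized semigroup of \cite{Z}, and (H1) is equivalent to the exponential decay of that semigroup.

\begin{defn}
A \emph{local free energy} at $\mi$ is a functional $F=\Ent+\Phi$ such that $\Phi$ is smooth at $\mi$, $F(\mi)=0$, and, near $\mi$ in $\sP$, equation \eqref{HJ} holds and $F\ge c\Ent(\cdot|\mi)$.
\end{defn}

\begin{thm}\label{A}
A stationary distribution $\mi$ satisfies {\rm(H1)} if and only if it has a local free energy. In that case $\Phi$ is unique near $\mi$. With $I(\mu)=\int|\nn\log\mu+D\Phi(\mu)|^2\d\mu$, smooth positive measures and solutions of \eqref{mv} near $\mi$ satisfy
\begin{equation}\label{Hthm}
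c\Ent(\mu|\mi)\le F(\mu)\le C\Ent(\mu|\mi)\le C^2I(\mu),\qquad \frac{\d}{\d t}F(\mu_t)=-I(\mu_t).
\end{equation}
Moreover, $\mi$ is stationary and linearly stable for the drifts $-D\Phi$ and $\hat b:=-b-2D\Phi$.
\end{thm}

Our main result says that $\Phi$ is the Hamiltonian of the steady state.

\begin{thm}\label{B}
Assume {\rm(H1)} and put $\Phi_0=\Phi$. There are functionals $\Phi_1,\Phi_2,\dots$, smooth at $\mi$ and given by \eqref{corr}, with the following property. For every $k\ge1$ there are a neighbourhood $U_k$ of $\mi$ in $\sP$, a constant $C_k$ and numbers $Z_{N,k}>0$ such that, for all large $N$ and all $x$ with $\mu_x\in U_k$,
\begin{equation}\label{wkb}
p_N(x)=\frac1{Z_{N,k}}\exp\Big(-\sum_{j=0}^kN^{1-j}\Phi_j(\mu_x)+e_{N,k}(x)\Big),\qquad |e_{N,k}(x)|+|\nn e_{N,k}(x)|\le \frac{C_k}{N^k}.
\end{equation}
\end{thm}

Nothing is assumed here about the dynamics away from $\mi$. The rest of the phase space enters \eqref{wkb} only through the constant $Z_{N,k}$ and the error term.

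\begin{cor}\label{cor}
Under {\rm(H1)} there is a neighbourhood $U$ of $\mi$ with the following properties.\\
(1) In the time reversal of the stationary particle system, the drift of particle $i$ is $\hat b(x_i,\mu_x)+O(1/N)$, uniformly for $\mu_x\in U$.\\
(2) $\limsup_{N\to\infty}\Ent\big(\pi_N(\cdot\,|\,\mu_x\in U)\,\big|\,\mi^{\otimes N}\big)<\infty$.
\end{cor}

Part (1) derives, near $\mi$, the adjoint dynamics postulated in \cite{MFT}. In part (2) the entropy is that of all $N$ particles and is not divided by $N$. For the global result we add one hypothesis.
\begin{description}
\item[(H2)] $\cT_t\mu\to\mi$ as $t\to\infty$, for every $\mu\in\sP$.
\end{description}

\begin{thm}\label{C}
Assume {\rm(H1)} and {\rm(H2)}.\\
(1) $\Phi$ extends to a $\WW_2$-Lipschitz function on $\sP$ with $\sup_x|N^{-1}\log p_N(x)+\Phi(\mu_x)|\to0$. The functional $F=\Ent+\Phi$ satisfies $F(\mu_{t_2})<F(\mu_{t_1})$ along every solution of \eqref{mv}, whenever $0<t_1<t_2$ and $\mu_{t_2}\ne\mi$.\\
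(2) There is a dense set $\sG\subset\sP$ containing $\mi$ such that $\Phi$ and extensions of all the $\Phi_j$ are smooth at each point of $\sG$. For every $k$ there is an open set $O_k\supset\sG$ on which \eqref{HJ} holds and \eqref{wkb} holds locally uniformly, with the same numbers $Z_{N,k}$.
\end{thm}

\begin{rem}
By the theorems of Sanov and Varadhan, $F$ in Theorem \ref{C} is the large deviation rate function of $\mu_x$ under $\pi_N$. We do not claim that $\Phi$ is smooth everywhere. Quasi-potentials can have singularities already in finite dimension, see \cite[Section 2.4]{BGN}. Compactness of $M$ is used throughout, and equations on $\R^d$ are not covered.
\end{rem}

Both examples live on $M=\R/2\pi\mathbb Z$. The first is a periodic version of the cosine model of \cite{Co,Z}, and has many phases.

\begin{exa}\label{e1}
Let $a,\beta>0$ and $b(x,\mu)=-a\sin(x-\beta\<\mu,\cos\>)$. Let $\mu^\theta\propto e^{a\cos(x-\theta)}$ and $\varrho=\<\mu^0,\cos\>$. The stationary distributions are the $\mu^\theta$ with $\theta=\beta\varrho\cos\theta$. Theorems \ref{A} and \ref{B} apply at each of them for which $1+\beta\varrho\sin\theta>0$. The number of these tends to infinity with $\beta$.
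\end{exa}

The second example shows that a non-reciprocal pair force creates many-body terms in the Hamiltonian.

\begin{exa}\label{e2}
Let $b(x,\mu)=K\int\sin(y-x-\alpha)\mu(\d y)$ with $K\cos\alpha<2$. The uniform measure satisfies (H1) and (H2). With $z_n=\<\mu,e^{inx}\>$,
\[
\Phi(\mu)=-\frac{K\cos\alpha}2|z_1|^2-\frac{K^2\sin2\alpha}{4}\,{\rm Im}\frac{z_1^2\bar z_2}{6-Ke^{i\alpha}}+O(\|\mu-1\|_{-s}^4).
\]
\end{exa}

\section{Estimates for the particle system}

Let $(e_a)$ be an orthonormal frame, and let $\pp_a\delta_y$ be the derivative of $y\mapsto\delta_y$ along $e_a$. For $\Psi$ of class $C^2$ on $H_1^{-s}$, the chain rule gives
\begin{equation}\label{chain}
\begin{gathered}
\nn_i[N\Psi(\mu_x)]=D\Psi(\mu_x)(x_i),\qquad \Delta[N\Psi(\mu_x)]=N\<\mu_x,\Delta\delta\Psi(\mu_x)\>+\tr\Psi(\mu_x),\\
\dv B=N\<\mu_x,\dv b(\mu_x)\>+\tr_b(\mu_x),
\end{gathered}
\end{equation}
where
\[
\tr\Psi(\mu)=\int\sum_a\Psi''(\mu)[\pp_a\delta_y,\pp_a\delta_y]\,\mu(\d y),\qquad \tr_b(\mu)=\int\sum_ae_a\cdot b'(\mu)[\pp_a\delta_y](y)\,\mu(\d y).
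\]
If $\Psi$ is smooth at a point, so is $\tr\Psi$: given $s$, use an extension of $\Psi$ to $H_1^{-s'}$ with $s'$ so large that $y\mapsto\delta_y\in H^{-s'}$ is $C^{s+1}$. Likewise $\tr_b$ is smooth everywhere. By (H0) and the compactness of $\sP$,
\begin{equation}\label{Bb}
|B|^2+|\dv B|+|\nn\dv B|^2\le CN,\qquad \|\nn B\|_{\rm op}\le C.
\end{equation}
The Ricci curvature of $M^N$ is bounded uniformly in $N$. Let $P_t=e^{tL_N}$.

\begin{lem}\label{harn}
For $t_0\in(0,1]$ there is $C$ such that $q=P_{t_0}^\dagger q_0$ satisfies $|\log q|+|\nn\log q|^2\le CN$ for every probability measure $q_0$ on $M^N$. If $q_0$ is symmetric, then $|\log q(x)-\log q(y)|\le CN\,\WW_2(\mu_x,\mu_y)$. In particular this holds for $q=p_N$.
\end{lem}
\begin{proof}
For $t\in[t_0/4,1]$ the heat kernel of $M^N$ is at most $C^N$. By Girsanov's theorem, the Cauchy--Schwarz inequality and \eqref{Bb}, $\|P_t\|_{L^2\to L^\infty}\le e^{CN}$. The same holds for $P_t^\dagger$, the Feynman--Kac semigroup with drift $-B$ and potential $-\dv B$. By duality and composition, $q_t=P_t^\dagger q_0\le e^{C_0N}$ for $t\in[t_0/2,t_0]$.

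We now use Hamilton's argument \cite{Ha}. Put $v=C_0N-\log q_t\ge0$ and $\Box=\pp_t-\Delta+(B+2\nn v)\cdot\nn$. Bochner's formula and \eqref{Bb} give
\[
\Box v=|\nn v|^2+\dv B,\qquad \Box|\nn v|^2\le C_1(|\nn v|^2+N).
\]
So $J=(t-t_0/2)|\nn v|^2-(1+C_1)v$ satisfies $\Box J\le CN$, and $J\le0$ at $t=t_0/2$. The maximum principle gives $|\nn v|^2\le C(N+v)$ at time $t_0$. Hence $\sqrt{N+v}$ has a bounded gradient. The diameter of $M^N$ is $C\sqrt N$, and $v\le C_0N$ at a point where $q\ge1$. Therefore $v\le CN$ everywhere, which proves the first claim. For the second, minimize the distance from $x$ to $y$ over permutations.
\end{proof}

Call an operator $A$ \emph{stable} if $A-\Delta$ is bounded from $H_0^l$ to $H_0^{l-1}$ for every $l$ and all eigenvalues of $A$ have negative real part. Then $A$ has compact resolvent and smooth eigenfunctions, and generates an analytic semigroup on each $H_0^l$. Hence, for some $\gamma>0$,
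\begin{equation}\label{sg}
\|e^{tA}\|_{l\to l}+\sqrt t\,\|e^{tA}\|_{l-1\to l}\le C_le^{-2\gamma t}.
\end{equation}
The transpose of a stable operator is stable. Put $r(x)=\|\mu_x-\mi\|_{-s}$. The exit estimate in the next lemma is a compact-space counterpart of the main result of \cite{CC}.

\begin{lem}\label{lyap}
Let $\beta$ be a $C^2$ map from a neighbourhood of $\mi$ in $H_1^{-s}$ to the $H^s$ vector fields. Suppose that $\mi$ is stationary for the drift $\beta$ and that the linearization $\cA_\beta$ is stable. There are $\delta_0,\kappa\in(0,1)$ and a quadratic form $G$, equivalent to $\|\cdot\|_{-s}^2$, with the following properties.

(1) Solutions of \eqref{mv} with drift $\beta$ satisfy $\frac{\d}{\d t}G(\mu_t-\mi)\le-cG(\mu_t-\mi)$ while $\|\mu_t-\mi\|_{-s}\le\delta_0$.

(2) Let $\delta\le\delta_0$ and $\tilde L=\Delta+\tilde B\cdot\nn$, where $|\tilde B_i(x)-\beta(x_i,\mu_x)|\le C/N$ on $\{r\le\delta\}$. Then $\Theta=e^{NG(\mu_x-\mi)}$ satisfies
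\begin{equation}\label{LT}
\tilde L\Theta\le(C-cNr^2)\Theta\quad\text{on }\{r\le\delta\}.
\end{equation}
Let $X$ be the $\tilde L$-diffusion started in $\{r\le\kappa\delta\}$, and let $\tau$ be its hitting time of $\{r\ge\delta\}$. For all $T,\ep>0$,
\begin{equation}\label{exit}
\P(\tau\le T)\le C(1+T)e^{-c\delta^2N},\qquad \P(\tau>T,\ r(X_T)>\ep)\le e^{CN-T}+Ce^{-c\ep^2N}.
\end{equation}
\end{lem}
\begin{proof}
Let $G(\nu)=\|\nu\|_{-s}^2+A_0\int_0^\infty\|e^{t\cA_\beta}\nu\|_{-s}^2\d t$. For $A_0$ large,
\[
G'(\nu)[\cA_\beta\nu]\le-2\|\nu\|_{1-s}^2+C\|\nu\|_{1-s}\|\nu\|_{-s}-A_0\|\nu\|_{-s}^2\le-\|\nu\|_{1-s}^2 .
\]
For $\mu=\mi+\nu\in\sP$ we have $\Delta\mu-\dv(\mu\beta(\mu))=\cA_\beta\nu+n$, with $\|n\|_{-s}\le C\|\nu\|_{-s}\|\nu\|_{1-s}$. This proves (1).

By \eqref{chain} it also gives $\tilde L(NG)\le C-cNr^2$, while $|\nn(NG)|^2\le CNr^2$. Multiplying $G$ by a small constant yields \eqref{LT}, and hence $\tilde L\Theta\le C-\Theta$ on $\{r\le\delta\}$. By It\^o's formula,
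\[
\E\,\Theta(X_{T\wedge\tau})\le\Theta(X_0)+CT,\qquad \E[\Theta(X_T);\tau>T]\le e^{-T}\Theta(X_0)+C .
\]
For $\kappa$ small, \eqref{exit} follows from Markov's inequality.
\end{proof}

\section{Construction and regularity of the free energy}\label{s4}

The function $\cH$ is $C^\infty$ on $H_1^{-s}\times H_0^{s+2}$. The characteristic system of \eqref{HJ} is $\pp_t\rho=-\cH_u$, $\pp_tu=\cH_\mu$, that is,
\begin{equation}\label{ham}
\begin{aligned}
\pp_t\rho-\Delta\rho&=\dv\big(\rho\,(b(\rho)+2\nn u)\big),\\
\pp_tu+\Delta u&=|\nn u|^2+b(\rho)\cdot\nn u-\dv b(\rho)+\big\<\rho,\,b'(\rho)[\delta_\cdot]\cdot\nn u-\dv b'(\rho)[\delta_\cdot]\big\>.
\end{aligned}
\end{equation}
The right-hand sides define a $C^\infty$ map from $H_1^{-s}\times H_0^{s+2}$ to $H_0^{-s-1}\times H_0^{s+1}$. For smooth positive $\mu$, integration by parts gives
\begin{equation}\label{Hphi}
\cH(\mu,u)=\<\mu,|\nn\varphi|^2\>+\<\Delta\mu-\dv(\mu\,b(\mu)),\varphi\>,\qquad \varphi=u+\log\mu .
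\end{equation}
Set $u_\infty=-\log\mi$, $\Lambda f=-\dv(\mi\nn f)$ and $\cJ f=\mi(f-\<\mi,f\>)$, so that $\cJ^{-1}\nu=\nu/\mi$. By \eqref{Hphi}, $(\mi,u_\infty)$ is a critical point of $\cH$ with value $0$. The quadratic part of $\cH(\mi+\nu,u_\infty+w)$ is
\begin{equation}\label{H2}
\<\Lambda\varphi,\varphi\>+\<\cA\nu,\varphi\>,\qquad\varphi=w+\cJ^{-1}\nu .
\end{equation}

\subsection{The linearized system}

An operator is \emph{smoothing} if it is bounded from $H_0^{-l}$ to $H_0^l$ for every $l$.

\begin{lem}\label{lin}
Assume {\rm(H1)}. The operator $\Sigma=2\int_0^\infty e^{t\cA}\Lambda e^{t\cA^\dagger}\d t$ is symmetric, positive and invertible on each $H_0^l$. Its inverse is $\Gamma=\cJ^{-1}+S$ with $S$ smoothing. The operators $-\Lambda\Gamma$ and $\hat\cA:=-\cA-2\Lambda\Gamma$ are stable.
\end{lem}
\begin{proof}
By \eqref{sg}, $\Sigma$ is the only continuous operator on smooth functions with
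\begin{equation}\label{Ly}
\cA\Sigma+\Sigma\cA^\dagger=-2\Lambda .
\end{equation}
Stationarity of $\mi$ gives $\cA\cJ+\cJ\cA^\dagger=-2\Lambda+\cK\cJ+\cJ\cK^\dagger$. Therefore
\[
\Sigma-\cJ=\int_0^\infty e^{t\cA}(\cK\cJ+\cJ\cK^\dagger)e^{t\cA^\dagger}\d t ,
\]
which is smoothing because $\cK$ is. So $\Sigma$ is Fredholm of index zero and its kernel consists of smooth functions. Since $\<\Sigma f,f\>=2\int_0^\infty\<\mi,|\nn e^{t\cA^\dagger}f|^2\>\d t>0$ for nonconstant $f$, it is invertible. Also $S=-\Gamma(\Sigma-\cJ)\cJ^{-1}$ is smoothing.

Both $-\Lambda\Gamma$ and $\hat\cA$ differ from $\Delta$ by first order operators. By \eqref{Ly}, $\hat\cA=\Sigma\cA^\dagger\Gamma$ has the eigenvalues of $\cA$. If $-\Lambda\Gamma\nu=\lambda\nu$ and $f=\Gamma\nu\neq0$, then $\lambda\<\Sigma f,\bar f\>=-\<\Lambda f,\bar f\><0$, so $\lambda<0$.
\end{proof}

\subsection{The Hamilton--Jacobi equation}

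\begin{lem}\label{man}
Assume {\rm(H1)} and fix $s$. Near $\mi$ in $H_1^{-s}$, equation \eqref{HJ} has a $C^\infty$ solution with
\begin{equation}\label{jet}
\Phi(\mu)=\<\mu,u_\infty\>+\Psi(\mu),\qquad \Psi(\mi+\nu)=\tfrac12\<\nu,S\nu\>+O(\|\nu\|_{-s}^3).
\end{equation}
For $\mu$ near $\mi$, the flow $\hat\cT_t\mu$ of \eqref{mv} with drift $\hat b$ exists for all $t\ge0$. The map $\mu\mapsto\hat\cT_\cdot\mu-\mi$ is $C^\infty$ for the norm $\sup_te^{\gamma t}\|\cdot\|_{-s}$.
\end{lem}
\begin{proof}
Write $\rho=\mi+\nu$ and $u=u_\infty+S\nu+z$. This change of variables preserves the Hamiltonian form because $S$ is symmetric. In \eqref{H2} we now have $\varphi=\Gamma\nu+z$, and by \eqref{Ly} the quadratic part becomes $\<\Lambda z,z\>-\<\hat\cA\nu,z\>$. So \eqref{ham} reads
\[
\dot\nu=\hat\cA\nu-2\Lambda z+n_1(\nu,z),\qquad \dot z=-\hat\cA^\dagger z+n_2(\nu,z).
\]
Here $(n_1,n_2)$ is $C^\infty$ from $H_0^{-s}\times H_0^{s+2}$ to $H_0^{-s-1}\times H_0^{s+1}$, and vanishes at $0$ together with its derivative. Take $\gamma$ from \eqref{sg} for $\hat\cA$. Consider
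\[
\nu_t=e^{t\hat\cA}(\mu-\mi)+\int_0^te^{(t-t')\hat\cA}(n_1-2\Lambda z)_{t'}\,\d t',\qquad z_t=-\int_t^\infty e^{(t'-t)\hat\cA^\dagger}(n_2)_{t'}\,\d t'
\]
in the space of continuous paths with norm $\sup_te^{\gamma t}(\|\nu_t\|_{-s}+\|z_t\|_{s+2})$. The integral operators are bounded by \eqref{sg}. Composition with $(n_1,n_2)$ is $C^\infty$, since every path has relatively compact range. At $0$ the linearized equation is triangular, hence invertible. The implicit function theorem gives a unique small solution, which is $C^\infty$ in $\mu$ and has $z=O(\|\mu-\mi\|^2_{-s})$. Let $\mathsf u(\mu)=u_0\in H_0^{s+2}$. Time shifts do not increase the norm, so uniqueness gives $u_t=\mathsf u(\rho_t)$.

Two derivatives $(\nu^1,w^1)$, $(\nu^2,w^2)$ of $(\rho,u)$ with respect to $\mu$ solve the linearization of \eqref{ham}. They are continuous in $H^{-s}\times H^{s+2}$ and $C^1$ in $H^{-s-2}\times H^s$. So we may differentiate $\<\nu^1_t,w^2_t\>-\<\nu^2_t,w^1_t\>$. It is constant, by the symmetry of the Hessian of $\cH$, and it tends to $0$. Thus $\mathsf u'(\mu)$ is symmetric, and $\mathsf u=\delta\Phi$ on a ball for a function $\Phi$ satisfying \eqref{jet}.

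Now differentiate $\<\nu,u_t\>=\<\nu,\mathsf u(\rho_t)\>$ at $t=0$, for fixed $\nu\in H_0^{-s}$. Using the symmetry of $\mathsf u'$ we get $\cH_\mu[\nu]=-\cH_u[\mathsf u'(\mu)\nu]$. Hence $\cH(\mu,\mathsf u(\mu))$ is constant, and it vanishes at $\mi$. Finally, the first line of \eqref{ham} says that $\rho_t=\hat\cT_t\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Uniqueness given \eqref{jet}.} Assume (H1). By \eqref{jet}, $\mi$ is stationary for $-D\Phi$ and for $\hat b$, with the stable linearizations $-\Lambda\Gamma$ and $\hat\cA$. Let $\Phi,\tilde\Phi$ be $C^\infty$ near $\mi$ in $H_1^{-s-1}$, satisfy \eqref{jet}, and solve \eqref{HJ} on $\sP$. Subtracting the equations shows that $\Phi-\tilde\Phi$ is constant along the flow with drift $-b-D\Phi-D\tilde\Phi$. This flow has linearization $\hat\cA$, so by Lemma \ref{lyap}(1) it converges to $\mi$ from nearby points of $\sP$. Thus $\Phi=\tilde\Phi$ near $\mi$ in $\sP$. In particular the solutions of Lemma \ref{man} for large $s$ define one functional, smooth at $\mi$.

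\emph{Coercivity.} We have $F=\Ent(\cdot|\mi)+\Psi$. Since $\Sigma$ is bounded and positive on $L^2$, there is $\theta\in(0,\frac12)$ with $\Gamma\ge2\theta\cJ^{-1}$. Suppose that $\mu_n\to\mi$ and $F(\mu_n)<\theta h_n$, where $h_n=\Ent(\mu_n|\mi)$. Then $0<h_n\to0$. By Pinsker's inequality, $(\mu_n-\mi)/\sqrt{2h_n}$ is bounded in total variation, so a subsequence converges in $H^{-s}$ to some $\nu$.

The entropy inequality with test function $\sqrt{2h_n}f$ gives $2\<\nu,f\>\le1+\<\cJ f,f\>$ for smooth $f$. So $\nu\in L^2$ and $\<\nu,\cJ^{-1}\nu\>\le1$, whence $\<\nu,S\nu\>\ge2\theta-1$. But dividing $F(\mu_n)<\theta h_n$ by $h_n$ gives $\<\nu,S\nu\>\le\theta-1$. This contradiction shows that $F$ is a local free energy.

\emph{The rest of \eqref{Hthm}.} The bound $F\le C\Ent(\cdot|\mi)$ follows from \eqref{jet} and Pinsker's inequality. The dissipation identity is \eqref{HJ} written in the form \eqref{Hphi}. Let $\nu=\mu-\mi$, and let $\tilde\mu\propto e^{-\delta\Phi(\mu)}$ be a probability measure. By the Holley--Stroock lemma, $\Ent(\mu|\tilde\mu)\le CI(\mu)$. Since $\mu-\tilde\mu=\cJ\Gamma\nu+O(\|\nu\|_{-s}^2)$, Pinsker's inequality gives $\|\nu\|_{-s}^2\le C\Ent(\mu|\tilde\mu)$. Hence
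\[
\Ent(\mu|\mi)=\Ent(\mu|\tilde\mu)-\Ent(\mi|\tilde\mu)-\<\nu,\delta\Psi(\mu)\>\le\Ent(\mu|\tilde\mu)+C\|\nu\|_{-s}^2\le CI(\mu).
\]

\emph{The converse.} Let $\Ent+\tilde\Phi$ be any local free energy. Then $\delta\tilde\Phi(\mi)=u_\infty$ and $\tilde\Gamma:=\cJ^{-1}+\tilde\Phi''(\mi)\ge c\cJ^{-1}$. As $\tilde\Phi''(\mi)$ is smoothing, $\tilde\Gamma$ is invertible on smooth functions. By \eqref{H2}, the quadratic part of \eqref{HJ} is $\tilde\Gamma\cA+\cA^\dagger\tilde\Gamma=-2\tilde\Gamma\Lambda\tilde\Gamma$. If $\cA\nu=\lambda\nu$ with $\nu\ne0$, this gives ${\rm Re}\,\lambda\,\<\bar\nu,\tilde\Gamma\nu\>=-\<\Lambda\tilde\Gamma\nu,\tilde\Gamma\bar\nu\><0$. So (H1) holds. Then $\tilde\Gamma^{-1}$ solves \eqref{Ly}, so $\tilde\Phi$ satisfies \eqref{jet} and equals $\Phi$ near $\mi$.
\end{proof}

\subsection{The correctors}

For $j\ge1$ define recursively
\begin{equation}\label{corr}
\begin{gathered}
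\psi_j(\mu)=\sum_{i=1}^{j-1}\<\mu,D\Phi_i\cdot D\Phi_{j-i}\>-\tr\Phi_{j-1}(\mu)-\mathbf 1_{\{j=1\}}\tr_b(\mu),\\
\Phi_j(\mu)=-\int_0^\infty\big(\psi_j(\hat\cT_t\mu)-\psi_j(\mi)\big)\d t .
\end{gathered}
\end{equation}
By Lemma \ref{man} and induction, $\psi_j$ and $\Phi_j$ are smooth at $\mi$. Differentiating along the flow gives $\<\mu,(\Delta+\hat b\cdot\nn)\delta\Phi_j\>=\psi_j-\psi_j(\mi)$.

Fix $n$ and put $\Phi^N=\sum_{j=0}^nN^{-j}\Phi_j$. By \eqref{HJ}, $\cH(\mu,\delta\Phi+h)=\<\mu,|\nn h|^2-\Delta h-\hat b\cdot\nn h\>$. Together with \eqref{chain} this shows that, for $\mu_x$ near $\mi$,
\begin{equation}\label{res}
\frac{L_N^\dagger e^{-N\Phi^N(\mu_x)}}{e^{-N\Phi^N(\mu_x)}}=N\cH(\mu_x,\delta\Phi^N)-\tr\Phi^N-\tr_b=\sum_{j=1}^nN^{1-j}\psi_j(\mi)+N^{-n}\mathsf R_N(\mu_x).
\end{equation}
Here $\mathsf R_N$ is a polynomial in $1/N$ whose coefficients are smooth at $\mi$.

\section{Proof of Theorem \ref{B}}\label{s5}

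Fix $k\ge1$, $n=k+2$ and $s$. Throughout, $N$ is large. Choose $\delta>0$ so small that \eqref{res} and $F\ge c\Ent(\cdot|\mi)$ hold on the ball of radius $2\delta$ about $\mi$, and that Lemma \ref{lyap} applies with this $\delta$ to the drifts $b$, $\hat b$ and $-D\Phi$. We use the same $\kappa$ for all three.

\subsection{An approximate steady state}

Let $\chi\in[0,1]$ be a smooth function of $\|\mu-\mi\|_{-s}^2$, equal to $1$ on the ball of radius $\delta$ and to $0$ outside the ball of radius $2\delta$. With $\Psi^N=\Phi^N-\<\cdot,u_\infty\>$, define the probability density
\[
m(x)=Z^{-1}e^{-N(\chi\Psi^N)(\mu_x)}\prod_{i=1}^N\mi(x_i).
\]
It equals $Z^{-1}e^{-N\Phi^N(\mu_x)}$ on $\{r\le\delta\}$. By \eqref{jet}, $|N\chi\Psi^N|\le K_0Nr^2+C$ for some constant $K_0$. The integral of $Nr^2$ against $\mi^{\otimes N}$ does not depend on $N$, so Jensen's inequality gives $Z\ge c$. Also $|\log m|\le CN$. Since $\Ent(\cdot|\mi)+\chi\Psi\ge c\Ent(\cdot|\mi)$, the theorems of Sanov and Varadhan give
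\begin{equation}\label{conc}
m(r>\ep)\le e^{-c(\ep)N}\qquad\text{for every }\ep>0 .
\end{equation}
Let $R=L_N^\dagger m/m$. By \eqref{chain}, $|R|\le C_1N$ everywhere. As $\int R\,\d m=0$, \eqref{res} and \eqref{conc} force $\psi_j(\mi)=0$ for $j\le n$. Thus
\begin{equation}\label{Rsmall}
|R|+|\nn R|\le CN^{-n}\quad\text{on }\{r\le\delta\}.
\end{equation}

\begin{lem}\label{poinc}
Let $\sE(f)=\int|\nn f|^2\d m+N\int_{r>\delta}f^2\d m$. If $\int f\d m=0$, then $\int f^2\d m\le C\sE(f)$. Moreover $\int Nr^2\d m\le C$.
\end{lem}
\begin{proof}
The operator $L^m=\Delta+\nn\log m\cdot\nn$ is symmetric in $L^2(m)$, so $-\int f^2\,\Theta^{-1}L^m\Theta\,\d m\le\int|\nn f|^2\d m$ for any positive $C^2$ function $\Theta$. Take $\Theta$ from Lemma \ref{lyap} with $\beta=-D\Phi$. Use \eqref{LT} on $\{r\le\delta\}$, and $L^m\Theta\le CN\Theta$ elsewhere. For all $f$ we get
\[
\int Nr^2f^2\d m\le C\sE(f)+C\int f^2\d m .
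\]
Taking $f=1$ gives $\int Nr^2\d m\le C$. For a large constant $K_1$, the set $Q=\{Nr^2\le K_1\}$ therefore satisfies $m(Q)\ge\frac12$, which implies $Z\le C$. The same inequality gives
\begin{equation}\label{loc}
\int f^2\d m\le \sE(f)+2\int_Qf^2\d m\qquad\text{for all }f .
\end{equation}

Let $m'\propto e^{-K_0Nr^2}\mi^{\otimes N}$ be a probability density. Its normalizing constant lies in $[c,1]$. Hence $m'\le Cm$ everywhere, and $m\le Cm'$ on $Q$. We show that $m'$ has a spectral gap uniform in $N$, by the argument of \cite{GLWZ,Wa}. Let $L_i'=\Delta_i+\nn_i\log m'\cdot\nn_i$. Integration by parts gives
\[
\int\Big(\sum_iL'_if\Big)^2\d m'=\sum_i\int(L_i'f)^2\d m'+\sum_{i\ne j}\int\Big(|\nn_i\nn_jf|^2-\nn_i\nn_j\log m'\,(\nn_if,\nn_jf)\Big)\d m'.
\]
The conditional density of $x_i$ given the other coordinates lies between two positive constants. So the first sum is at least $c\int|\nn f|^2\d m'$. For a tangent vector $\xi$,
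\[
-\sum_{i\ne j}\nn_i\nn_j\log m'\,(\xi_i,\xi_j)=\frac{2K_0}N\Big(\Big\|\sum_i\pp_{\xi_i}\delta_{x_i}\Big\|_{-s}^2-\sum_i\|\pp_{\xi_i}\delta_{x_i}\|_{-s}^2\Big)\ge-\frac CN|\xi|^2 .
\]
The gap follows from the spectral theorem.

Now let $\int f\d m=0$ and $a=\int f\d m'$, so that $a^2\le C\int f^2\d m$. Applying \eqref{loc} to $f-a$,
\[
\int f^2\d m\le\int(f-a)^2\d m\le2\sE(f)+2a^2N\,m(r>\delta)+C\int|\nn f|^2\d m' .
\]
The middle term is absorbed by \eqref{conc}, and the last is at most $C\sE(f)$.
\end{proof}

\subsection{The killed semigroup}

Let $V$ be $N$ times a fixed smooth nonnegative function of $r^2$, with $V=0$ on $\{r\le\delta/2\}$ and $V\ge(C_1+1)N$ on $\{r\ge\delta\}$. Put $A=L_N-V$. Its adjoint in $L^2(m)$ is
\[
A^*=\hat L+R-V,\qquad \hat L=\Delta+(2\nn\log m-B)\cdot\nn .
\]
On $\{r\le\delta\}$, the drift of particle $i$ under $\hat L$ is $\hat b(x_i,\mu_x)+O(1/N)$. Below, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(m)$.

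\begin{lem}\label{cone}
Let $f>0$ be smooth, let $f_t$ be $e^{tA}f$ or $e^{tA^*}f$, and let $a_t=\int f_t\,\d m$. Then
\[
\|f_t-a_t\|\le CN^{-n}a_t+e^{-ct}\|f\| .
\]
\end{lem}
\begin{proof}
By \eqref{conc} and \eqref{Rsmall}, $\|A1\|$ and $\|A^*1\|$ are at most $\eta:=CN^{-n}$. If $\int h\,\d m=0$, Lemma \ref{poinc} gives
\[
(Ah,h)=-\int|\nn h|^2\d m-\int(V-R/2)h^2\d m\le-\sE(h)+CN^{-n}\|h\|^2\le-c_0\|h\|^2 .
\]
So $y_t=\|f_t-a_t\|$ and $a_t>0$ satisfy $\dot y\le-c_0y+\eta a$ and $\dot a\ge-\eta(a+y)$. For large $N$, the function $w=y-4\eta a/c_0$ then satisfies $\dot w\le-c_0w/2$, which proves the lemma.
\end{proof}

\subsection{Comparison with the true steady state}

Let $T=N^2$, $D=\{r\le\kappa\delta/2\}$ and $g=p_N/m$. Let $X$ and $\hat X$ be the diffusions generated by $L_N$ and $\hat L$, with hitting times $\tau$ and $\hat\tau$ of $\{r\ge\delta/2\}$. By \eqref{exit}, $\P_x(\hat\tau\le T+1)\le e^{-c_1N}$ for $x\in D$. Fix $t_0=\min\{1,c_1/(2C_1)\}$.

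We run the stationary process with killing for time $2T$, and then without killing for time $t_0$. This splits the invariant density as
\[
p_N=p^0+q,\qquad p^0=P_{t_0}^\dagger\big(m\,e^{2TA^*}g\big),\qquad q=P_{t_0}^\dagger q_0,
\]
where $q_0(\d y)=\E_{\pi_N}\big[1-e^{-\int_0^{2T}V(X_t)\d t};X_{2T}\in\d y\big]$ is nonnegative and symmetric.

\medskip\noindent\emph{Step 1: the surviving part is almost proportional to $m$.} Fix $x\in D$. Let $h(y)=\mathsf p_{t_0}(y,x)/m(x)$, where $\mathsf p_t$ is the transition density of $X$. Then
\begin{equation}\label{pair}
p^0(x)/m(x)=(e^{TA}h,\,e^{TA^*}g).
\end{equation}
By Lemma \ref{harn}, $\|h\|$ and $\|g\|$ are at most $e^{CN}$. By the Feynman--Kac formula,
\[
\int e^{TA}h\,\d m=\E_x\exp\Big(\int_0^{t_0+T}R(\hat X_t)\d t-\int_{t_0}^{t_0+T}V(\hat X_t)\d t\Big).
\]
On $\{\hat\tau>t_0+T\}$ the exponent is $O(N^{2-n})$. It never exceeds $C_1t_0N+C$, because $R-V\le CN^{-n}$ everywhere. By the choice of $t_0$, the expectation is $1+O(N^{-k})$.

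Next, by \eqref{exit}, Lemma \ref{harn} and \eqref{conc},
\[
\zeta_N:=\int e^{TA^*}g\,\d m\ge\P_{\pi_N}(\tau>T)\ge\tfrac12\pi_N(D)\ge e^{-CN}.
\]
Apply Lemma \ref{cone} to both factors in \eqref{pair}. Since $T=N^2$, the terms $e^{CN-cT}$ are negligible, and
\begin{equation}\label{p0}
p^0=\zeta_N\,m\,(1+O(N^{-k}))\quad\text{uniformly on }D .
\end{equation}

\noindent\emph{Step 2: the killed part has small mass in $D$.} Let $T'=2T+t_0$. In the stationary state, the mass that enters $D$ from far away is balanced by mass that leaves. Precisely,
\begin{align*}
\int_Dq\,\d x&\le\P_{\pi_N}(X_{T'}\in D,\ \tau\le T')=\pi_N(D)-\P_{\pi_N}(X_{T'}\in D,\ \tau>T')\\
&\le\int_D\P_y(\tau\le T'\text{ or }X_{T'}\notin D)\,\pi_N(\d y)\le e^{-c_2N}\pi_N(D),
\end{align*}
by \eqref{exit}. For each fixed $\ep\le\kappa\delta/2$, the set $D_\ep=\{r\le\ep\}$ satisfies
\[
\pi_N(D_\ep)\ge\P_{\pi_N}(X_0\in D,\ X_T\in D_\ep)\ge\tfrac12\pi_N(D),
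\]
again by \eqref{exit}. Note that $c_2$ does not depend on $\ep$.

\medskip\noindent\emph{Step 3: it is small pointwise.} Let $\omega(\ep)$ be the $\WW_2$-diameter of the $H^{-s}$-ball of radius $\ep$ about $\mi$ in $\sP$. It tends to $0$ with $\ep$. By Lemma \ref{harn}, both $\log q$ and $\log p_N$ oscillate by at most $C\omega(\ep)N$ on $D_\ep$. So for $x\in D_\ep$,
\[
\frac{q(x)}{p_N(x)}\le e^{2C\omega(\ep)N}\,\frac{\int_{D_\ep}q\,\d y}{\pi_N(D_\ep)}\le2e^{(2C\omega(\ep)-c_2)N}.
\]
Fix $\ep$ with $2C\omega(\ep)<c_2$. By \eqref{p0}, $f:=p_N/(\zeta_Nm)-1$ is $O(N^{-k})$ on $D_\ep$.

\medskip\noindent\emph{Step 4: the gradient.} Stationarity gives $\hat Lf=-R(1+f)$. The drift of $\hat L$ satisfies the second bound in \eqref{Bb}. Let $\vartheta$ be a smooth function of $r^2$, equal to $1$ on $D_{\ep/2}$ and to $0$ on $\{r\ge3\ep/4\}$. By \eqref{chain}, $|\nn\vartheta|+|\hat L\vartheta|\le C$. For a large constant $A_0$, Bochner's formula and \eqref{Rsmall} show that $J=\vartheta^2|\nn f|^2+A_0f^2$ satisfies
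\[
\hat LJ\ge|\nn f|^2-CN^{-2k}\quad\text{on }D_\ep .
\]
At a maximum point of $J$ on $D_\ep$, either $\vartheta=0$ or $\hat LJ\le0$. In both cases $J\le CN^{-2k}$. Thus $|\nn f|\le CN^{-k}$ on $D_{\ep/2}$.

The terms $j=k+1,k+2$ of $N\Phi^N(\mu_x)$ and their gradients are $O(N^{-k})$. This proves \eqref{wkb}, with $Z_{N,k}=Z/\zeta_N$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take $k=1$, and let $U$ be the ball of radius $\ep/2$. The time reversal has drift $2\nn\log p_N-B$, so (1) follows from \eqref{wkb} and \eqref{chain}. By \eqref{conc}, the conditioned measure has density at most $Cm\le Ce^{K_0Nr^2}\mi^{\otimes N}$. So (2) follows from $\int Nr^2\d m\le C$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s6}

By (H2), Lemma \ref{lyap}(1) and compactness, $\cT_t\mu\to\mi$ uniformly on $\sP$. Consequently,
\begin{equation}\label{entire}
\text{if }\mu\in\cT_t(\sP)\text{ for all }t>0,\text{ then }\mu=\mi .
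\end{equation}
Let $E_N=-\log p_N$. By Lemma \ref{harn}, the functions $E_N/N$ of $\mu_x$ extend to a bounded, equi-Lipschitz family on $(\sP,\WW_2)$. Let $\bar\Phi$ be a uniform limit along a subsequence. By Theorem \ref{B}, $\bar\Phi-\Phi$ is constant near $\mi$.

\subsection{The variational formula}

A \emph{path} is a pair $(\rho,v)$ such that $\rho_t\in\sP$ is continuous in $t$, $\<\rho_t,|v_t|^2\>$ is locally integrable, and $\pp_t\rho=\Delta\rho-\dv(\rho v)$. Put
\[
\ell(\rho,v)=\big\<\rho,\tfrac14|v+b(\rho)|^2+\dv b(\rho)\big\>.
\]
For any $u$, completing the square gives
\begin{equation}\label{sq}
\ell(\rho,v)+\<\rho,\Delta u+v\cdot\nn u\>=\tfrac14\<\rho,|v+b(\rho)+2\nn u|^2\>-\cH(\rho,u).
\end{equation}

\begin{lem}\label{cal}
Every path satisfies
\begin{equation}\label{dom}
\bar\Phi(\rho_{t_1})\le\int_{t_1}^{t_2}\ell(\rho_t,v_t)\,\d t+\bar\Phi(\rho_{t_2}),\qquad t_1<t_2 .
\end{equation}
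Call a path on $[0,\infty)$ \emph{calibrated} if equality holds for all $t_1<t_2$. A calibrated path starts from every $\mu\in\sP$. Calibrated paths satisfy $\int_t^{t+1}\<\rho,|v|^2\>\le C$, and the curves $\rho$ form a compact set for locally uniform convergence.
\end{lem}
\begin{proof}
This is the usual compactness argument of mean field control \cite{La}. The equation $L_N^\dagger p_N=0$ implies that, for any vector field $Y$ on $M^N$,
\begin{equation}\label{sqN}
\Delta E_N+Y\cdot\nn E_N+\tfrac14|Y+B|^2+\dv B=\tfrac14|Y+B+2\nn E_N|^2 .
\end{equation}
The measures $\rho_t^{\otimes N}$ solve the Fokker--Planck equation with drift $Y_i=v_t(x_i)$. Integrate \eqref{sqN} against them and divide by $N$. The law of large numbers gives \eqref{dom}.

Now let $\xi_t$ be the diffusion with drift $Y=-B-2\nn E_N$, started from a point $x^N$ with $\mu_{x^N}\to\mu$. By Lemma \ref{harn}, $|Y|^2\le CN$. Its empirical measure $\rho^N$ and flux $j^N=N^{-1}\sum_iY_i(\xi)\delta_{\xi^i}$ satisfy $\pp_t\rho^N=\Delta\rho^N-\dv j^N$, up to an $H^{-s}$-valued martingale with variance $O(t/N)$. So the laws of $(\rho^N,j^N)$ are tight, and each limit is carried by pairs $(\rho,\rho v)$ where $(\rho,v)$ is a path from $\mu$.

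The energy $\iint|\d j/\d\rho|^2\d\rho\,\d t$ is convex and weakly lower semicontinuous, and the other terms of $\int\ell$ are continuous. It\^o's formula and \eqref{sqN} therefore give $\E[\int_0^T\ell+\bar\Phi(\rho_T)]\le\bar\Phi(\mu)$ for every $T$. By \eqref{dom}, the limit path is almost surely calibrated. The energy bound holds because $\bar\Phi$ is bounded. Compactness follows from this bound and lower semicontinuity.
\end{proof}

\begin{lem}\label{conv}
Calibrated paths converge to $\mi$ uniformly as $t\to\infty$. Near $\mi$ they follow the flow $\hat\cT$.
\end{lem}
\begin{proof}
Near $\mi$, \eqref{sq} with $u=\delta\Phi(\rho)$ gives $\ell+\frac{\d}{\d t}\Phi(\rho_t)=\frac14\<\rho,|v-\hat b(\rho)|^2\>$. So $v=\hat b(\rho)$ there. By Lemma \ref{lyap}(1) and compactness, it suffices to show that $\mi$ is a limit point of every calibrated path.

Let $\rho^\ep=e^{\ep\Delta}\rho$, and let $j^\ep$ be the image of $\rho v$ under the Hodge heat semigroup at time $\ep$. This semigroup commutes with $\dv$ and is dominated by $e^{C\ep}e^{\ep\Delta}$. Hence $\pp_t\rho^\ep=\Delta\rho^\ep-\dv j^\ep$ and $\int|j^\ep|^2/\rho^\ep\le e^{2C\ep}\<\rho,|v|^2\>$. Put $w^\ep=j^\ep+\rho^\ep b(\rho)-2\nn\rho^\ep$. Then
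\begin{align*}
\int\frac{|w^\ep|^2}{4\rho^\ep}+\frac{\d}{\d t}\Ent(\rho^\ep)&=\int\frac{|j^\ep+\rho^\ep b(\rho)|^2}{4\rho^\ep}+\<\rho^\ep,\dv b(\rho)\>\\
&\le\ell(\rho,v)+C\ep\big(1+\<\rho,|v|^2\>\big).
\end{align*}
The integrals $\int_0^T\ell$ are bounded, so $\limsup_{T\to\infty}T^{-1}\int_0^T\!\int|w^\ep|^2/\rho^\ep\le C\ep$. Taking $\ep=i^{-2}$, we find times $t_i\to\infty$ with $\int_{t_i}^{t_i+i}\!\int|w^\ep|^2/\rho^\ep\le C/i$. Since
\[
\pp_t\rho^\ep+\Delta\rho^\ep-\dv(\rho^\ep b(\rho))=-\dv w^\ep ,
\]
any limit of $\rho_{t_i+\cdot}$ solves \eqref{mv} backwards in time on $[0,\infty)$. By \eqref{entire}, $\rho_{t_i}\to\mi$.
\end{proof}

\begin{lem}\label{EL}
Given $s$, the following holds for all large $T$. For each calibrated path there is $u$ such that $(\rho,u)$ solves \eqref{ham} on $[0,T]$, $v=-b(\rho)-2\nn u$ and $u_T=\delta\Phi(\rho_T)$. These functions $u$ form a relatively compact subset of $C([0,T];H_0^{s+2})$.
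\end{lem}
\begin{proof}
Take $T$ so large that all $\rho_T$ lie in a small ball on which $\Phi$ is $C^\infty$ in $H_1^{-s-4}$. By \eqref{dom}, the path minimizes $\int_0^T\ell+\bar\Phi(\rho_T)$ among paths from $\rho_0$. In the variables $(\rho,\rho v)$ the constraint is linear, the energy is convex, and the other terms are differentiable. Comparing with convex combinations, we see that $(\rho,v)$ also minimizes
\[
(\tilde\rho,\tilde v)\mapsto\int_0^T\big\<\tilde\rho,\tfrac14|\tilde v+b(\rho)|^2+f_t\big\>\d t+\<\tilde\rho_T,\delta\Phi(\rho_T)\>,
\]
where $f_t=\dv b(\rho_t)+\big\<\rho_t,\frac12(v_t+b(\rho_t))\cdot b'(\rho_t)[\delta_\cdot]+\dv b'(\rho_t)[\delta_\cdot]\big\>$. The function $f$ is bounded in $L^2(0,T;C^l)$ for each $l$, uniformly in the path.

Let $u$ solve $\pp_tu+\Delta u=|\nn u|^2+b(\rho)\cdot\nn u-f$ with $u_T=\delta\Phi(\rho_T)$. The equation for $e^{-u}$ is linear, so $u$ exists and is uniformly bounded in $C([0,T];H^{s+4})$. The functional above equals $\<\rho_0,u_0\>+\frac14\int_0^T\<\tilde\rho,|\tilde v+b(\rho)+2\nn u|^2\>\d t$. Hence $v=-b(\rho)-2\nn u$, and substituting this into $f$ gives \eqref{ham}. Now $\pp_tu$ is bounded in $H^{s+2}$, and the Arzel\`a--Ascoli theorem applies.
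\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $\mu_t$ solve \eqref{mv}. Then $\rho_t=\mu_{t_2-t}$ and $v=2\nn\log\rho-b(\rho)$ form a path on $[0,t_2-t_1]$, along which $\ell=\frac{\d}{\d t}\Ent(\rho_t)$. By \eqref{dom}, $\bar F=\Ent+\bar\Phi$ satisfies $\bar F(\mu_{t_2})\le\bar F(\mu_{t_1})$. For smooth positive $\mu_0$ we may take $t_1=0$. By (H2) and approximation, $\bar F$ is minimal at $\mi$. Since $\int p_N=1$, the theorems of Sanov and Varadhan give $\min\bar F=0$. So $\bar\Phi=\Phi$ on a neighbourhood $U$ of $\mi$ that does not depend on the subsequence. By Lemmas \ref{cal} and \ref{conv},
\[
\bar\Phi(\mu)=\min\Big\{\int_0^T\ell\,\d t+\Phi(\rho_T):\ T>0,\ \rho_0=\mu,\ \rho_T\in U\Big\}.
\]
Hence the whole sequence converges. From now on we write $\Phi$ for $\bar\Phi$.

If $F(\mu_{t_2})=F(\mu_{t_1})$, the path above extends to a calibrated path. By Lemma \ref{EL}, $\varphi=u+\log\rho$ is constant in space for small $t$. By \eqref{Hphi}, it solves the forward equation
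\[
\pp_t\varphi=\Delta\varphi+|\nn\varphi|^2+b(\rho)\cdot\nn\varphi+\<\rho,b'(\rho)[\delta_\cdot]\cdot\nn\varphi\>
\]
modulo constants, so it stays constant in space. Then $\rho$ solves \eqref{mv} backwards for all time, and $\mu_{t_2}=\mi$ by \eqref{entire}.
\end{proof}

\subsection{Regularity on a dense set}

Let $\sG=\{\rho_t:\ \rho\text{ calibrated},\ t>0\}$. It contains $\mi$, and it is dense by Lemma \ref{cal}.

\begin{lem}\label{reg}
$\Phi$ is smooth at every point of $\sG$. Near such a point it solves \eqref{HJ}, and calibrated paths have $v=\hat b(\rho)$.
\end{lem}
\begin{proof}
Fix a calibrated path, a time $t_1>0$ and $s$. Take $T$ so large that Lemma \ref{EL} applies to $T$ and to $T-t_1$. The drift $v$ is bounded, so $\rho_t$ has full support for $t>0$.

\emph{Uniqueness.} Any calibrated path from $\rho_{t_1}$ can be appended to $\rho|_{[0,t_1]}$ to form a calibrated path. Let $\tilde u$ be the corresponding function. Then $\nn\tilde u=\nn u$ on $(0,t_1)$, hence also at $t_1$. By Lemma \ref{uc}, the two paths coincide.

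\emph{Nondegeneracy.} Let $(\nu,w)\in C([t_1,T];H_0^{-s}\times H_0^{s+2})$ solve the linearization of \eqref{ham}, with $\nu_{t_1}=0$ and $w_T=\Phi''(\rho_T)\nu_T$. We show that it vanishes.

For a vector field $a\in L^\infty(0,T;H^{s+1})$, let $\rho^\ep$ be the path from $\rho_0$ with drift $-b(\rho^\ep)-2\nn u+2\ep a$. Then $\rho^\ep=\rho+\ep\nu^a+o(\ep)$ in $C([0,T];H^{-s})$, where
\[
\dot\nu^a=-\cH_{u\mu}\nu^a-2\dv(\rho a),\qquad\nu^a_0=0 .
\]
By \eqref{sq} and $\pp_tu=\cH_\mu$, the cost of $\rho^\ep$ exceeds that of $\rho$ by $\ep^2Q(a,a)+o(\ep^2)$, where
\[
Q(a,\tilde a)=\int_0^T\Big(\<\rho,a\cdot\tilde a\>-\tfrac12\cH_{\mu\mu}[\nu^a,\nu^{\tilde a}]\Big)\d t+\tfrac12\Phi''(\rho_T)[\nu_T^a,\nu_T^{\tilde a}].
\]
So $Q$ is nonnegative. Let $w^a$ solve $\dot w^a=\cH_{\mu\mu}\nu^a+\cH_{\mu u}w^a$ backwards from $w_T^a=\Phi''(\rho_T)\nu_T^a$. Differentiating $\<\nu^{\tilde a},w^a\>$ in time gives
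\[
Q(a,\tilde a)=\int_0^T\<\rho,(a+\nn w^a)\cdot\tilde a\>\,\d t .
\]
Choose $a=-\mathbf 1_{\{t>t_1\}}\nn w$. Then $(\nu^a,w^a)=(\nu,w)$ on $[t_1,T]$, and $Q(a,a)=0$. Since $Q\ge0$, we get $Q(a,\cdot)=0$. Thus $\nn w^a=0$ on $(0,t_1)$, and $w_{t_1}=0$ by continuity. Lemma \ref{uc} gives $(\nu,w)=0$.

\emph{Smoothness.} Consider \eqref{ham} on $[t_1,T]$ with $\rho_{t_1}=\mu$ and $u_T=\delta\Phi(\rho_T)$. Duhamel's formula for the heat semigroup turns this into a $C^\infty$ fixed point equation in $C([t_1,T];H_1^{-s}\times H_0^{s+2})$. Its linearization is the identity minus a compact operator. Indeed, the Duhamel integrals gain $3/2$ derivatives and H\"older continuity in time, the right-hand sides of \eqref{ham} lose one derivative, and $\Phi''(\rho_T)$ maps into $H^{s+4}$. We have just shown that the linearization is injective, so it is invertible.

The implicit function theorem gives a locally unique solution $(\rho^\mu,u^\mu)$, which is $C^\infty$ in $\mu\in H_1^{-s}$ near $\rho_{t_1}$. Let $\mu\in\sP$ be close to $\rho_{t_1}$. By uniqueness and the compactness in Lemmas \ref{cal} and \ref{EL}, any calibrated path from $\mu$, started at time $t_1$ and paired with its function from Lemma \ref{EL}, is close to $(\rho,u)$. It therefore equals $(\rho^\mu,u^\mu)$. Hence
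\[
\Phi(\mu)=\int_{t_1}^T\big\<\rho^\mu,|\nn u^\mu|^2+\dv b(\rho^\mu)\big\>\d t+\Phi(\rho_T^\mu),
\]
and the right-hand side is $C^\infty$ in $\mu\in H_1^{-s}$.

Finally, let $\Phi$ be $C^\infty$ near $\mu$, and differentiate \eqref{dom} at the initial time. By \eqref{sq}, $\cH(\mu,\delta\Phi)\le\frac14\<\mu,|v-\hat b(\mu)|^2\>$ for every continuous $v$, with equality for the initial drift of a calibrated path. So $\cH(\mu,\delta\Phi)=0$, and that drift is $\hat b(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $\mu\in\sG$. Its calibrated path $\rho_t=\hat\cT_t\mu$ stays in $\sG$ and converges to $\mi$. For any $s$, a partition of unity glues the local extensions of $\Phi$ along the closure of this orbit. So $\hat\cT$ is smooth in the initial point near $\mu$ over bounded times, and carries a neighbourhood of $\mu$ into the domain of Lemma \ref{man}. By induction, \eqref{corr} defines $\Phi_j$ near each point of $\sG$, and $\Phi_j$ is smooth there. Identity \eqref{res} persists, with $\psi_j(\mi)=0$.

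Fix $k$ and $n=k+2$. Choose $T$ with $\rho_T$ in the interior of $U_k$. Choose $\eta>0$ so that \eqref{res} holds within $H^{-s}$-distance $\eta$ of $\rho_{[0,T]}$, and the $\eta$-ball about $\rho_T$ lies in $U_k$. On this tube put $m=Z_{N,k}^{-1}e^{-N\Phi^N(\mu_x)}$ and $g=p_N/m$, and define $R$ and $\hat L$ as in Section \ref{s5}. Then $\hat Lg+Rg=0$ and $|R|+|\nn R|\le CN^{-n}$. By Theorem \ref{B}, $g=1+O(N^{-k})$ where $\mu_x\in U_k$. Together with part (1), this gives $\sup|\log g|=o(N)$ on the tube.

Let $e(t,x)=N\|\mu_x-\rho_t\|_{-s}^2$, and let $\sigma$ be the first time at which $e(t,\hat X_t)=N\eta^2$. The energy estimate used in Lemma \ref{lyap} gives $(\pp_t+\hat L)e\le C_2(e+1)$ and $|\nn e|^2\le C_2e$. So $\exp\big(e(t,\hat X_t)\exp(-2C_2t)-C_2t\big)$ is a supermartingale up to time $\sigma\wedge T$. Hence $\P_x(\sigma\le T)\le e^{-cN}$ for $\mu_x$ in a small ball about $\mu$. For these $x$,
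\[
g(x)=\E_x\Big[g(\hat X_{T\wedge\sigma})\,e^{\int_0^{T\wedge\sigma}R(\hat X_t)\d t}\Big]=1+O(N^{-k})+O(e^{o(N)-cN}).
\]
Step 4 of Section \ref{s5}, with the cutoff centred at $\mu$, gives the gradient bound on a smaller open ball. Let $O_k$ be the union of these balls over $\mu\in\sG$.
\end{proof}

\section{Proofs of examples}

\begin{proof}[Proof of Example \ref{e1}]
A stationary distribution equals $\mu^\theta$ with $\theta=\beta\<\mu^\theta,\cos\>=\beta\varrho\cos\theta$, and conversely. Put $y=x-\theta$ and $L=\pp_y^2-a\sin y\,\pp_y$, which is self-adjoint in $L^2(\mu^\theta)$. For $\nu=f\mu^\theta$ of mass zero, the equation $\cA\nu=\lambda\nu$ reads
\[
(\lambda-L)f=-a\beta\<\nu,\cos\>\,L\sin y .
\]
If ${\rm Re}\,\lambda\ge0$, then $f$ is odd in $y$, so $\<\nu,\cos\>=-\sin\theta\,\<\nu,\sin y\>$. A nonzero solution therefore requires
\[
1+a\beta\sin\theta\int\frac{\omega}{\omega+\lambda}\,\sigma(\d\omega)=0,
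\]
where $\sigma$ is the spectral measure of $\sin y$ for $-L$. It lives on $(0,\infty)$ and has mass $\<\mu^0,\sin^2\>=\varrho/a$. Taking imaginary parts shows that $\lambda$ is real. The integral then lies in $(0,\varrho/a]$, so there is no solution if $1+\beta\varrho\sin\theta>0$. Finally, each interval $[2\pi j,2\pi j+\pi]$ with $0\le2\pi j<\beta\varrho$ contains a root of $\theta=\beta\varrho\cos\theta$, and $\sin\theta\ge0$ there.
\end{proof}

\begin{proof}[Proof of Example \ref{e2}]
Equation \eqref{mv} reads
\[
\dot z_n=-n^2z_n+\frac{nK}2\big(e^{-i\alpha}z_1z_{n-1}-e^{i\alpha}\bar z_1z_{n+1}\big).
\]
The eigenvalues of $\cA$ are $-1+\frac K2e^{\pm i\alpha}$ and $-n^2$ for $n\ge2$, so (H1) holds. As in the energy method of \cite{Di}, the nonlinear terms telescope:
\[
\frac{\d}{\d t}\sum_{n\ge1}\frac{|z_n|^2}n=-2\sum_{n\ge1}n|z_n|^2+K\cos\alpha\,|z_1|^2 .
\]
This proves (H2).

Let $\Phi^{(2)}=-\frac12K\cos\alpha\,|z_1|^2$. Then $b=-D\Phi^{(2)}-K\sin\alpha\,{\rm Re}(z_1e^{-ix})$, and therefore
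\[
\cH(\mu,\delta\Phi^{(2)})=\tfrac14K^2\sin2\alpha\;{\rm Im}(z_1^2\bar z_2).
\]
This is cubic, and $\Ent+\Phi^{(2)}$ has a positive Hessian. By uniqueness in \eqref{Ly}, $\Phi^{(2)}$ is the quadratic part of $\Phi$. By \eqref{HJ}, the derivative of the cubic part of $\Phi$ along $e^{t\hat\cA}$ equals $\cH(\mu,\delta\Phi^{(2)})$. Here $\hat\cA$ is $\cA$ with $\alpha$ replaced by $-\alpha$, so this flow multiplies $z_1^2\bar z_2$ by $\exp(t(Ke^{i\alpha}-6))$. Integrating over $t\in[0,\infty)$ gives the stated formula.
\end{proof}

\section{Appendix}

The following lemma is of Lions--Malgrange type \cite{LM}. A result of this kind plays the same role in \cite{CS}.

\begin{lem}\label{uc}
Let $(\nu,w)\in C([t_1,T];H_0^{-s}\times H_0^{s+2})$ vanish at $t_1$ and satisfy
\[
\|\pp_t\nu-\Delta\nu\|_{-s-1}+\|\pp_tw+\Delta w\|_{s+1}\le C(\|\nu\|_{-s}+\|w\|_{s+2}).
\]
Then $(\nu,w)=0$. This applies to differences of solutions of \eqref{ham} and to solutions of its linearization.
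\end{lem}
\begin{proof}
The energy estimate for the heat equation and Gronwall's lemma give
\begin{equation}\label{vol}
\|\nu_t\|_{-s}^2\le C\int_{t_1}^t\|w_{t'}\|_{s+2}^2\,\d t' .
\end{equation}
Let $t_2=t_1+\eta\le T$ and $\phi(t)=\lambda(t_2-t)^2/2$, with $\lambda\ge\eta^{-2}$. Let $y$ be a scalar function vanishing at $t_1$ and $t_2$, let $Y=e^\phi y$, and let $\omega>0$. Then
\[
\int e^{2\phi}(\dot y-\omega y)^2=\int\dot Y^2+\int\big((\omega+\dot\phi)^2+\lambda\big)Y^2\ge\frac\omega{2\eta}\int Y^2 .
\]
For the last step, treat the cases $\omega\le2\lambda\eta$ and $\omega>2\lambda\eta$ separately. Summing over the eigenfunctions of $-\Delta$, we get
\[
\int e^{2\phi}\|\tilde w\|_{s+2}^2\le2\eta\int e^{2\phi}\|\pp_t\tilde w+\Delta\tilde w\|_{s+1}^2
\]
for $\tilde w$ vanishing at both ends. Take $\tilde w$ to be $w$ times a cutoff in time which equals $1$ up to $t_*=t_1+\eta/2$. Since $\phi$ decreases, \eqref{vol} and the hypothesis give
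\[
\int_{t_1}^{t_*}e^{2\phi}\|w\|_{s+2}^2\le C\eta\int_{t_1}^{t_*}e^{2\phi}\|w\|_{s+2}^2+C_\eta e^{2\phi(t_*)} .
\]
The constants do not depend on $\lambda$. Take $C\eta\le\frac12$ and let $\lambda\to\infty$. Then $w=0$ on $[t_1,t_*]$, and $\nu=0$ there by \eqref{vol}. Repeating the argument covers $[t_1,T]$.
\end{proof}

\end{document}
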